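\documentclass[english,reprint,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Imax}{I_{\max}}
\newcommand{\Imin}{I_{\min}}

\begin{document}

\title{Exact trade-offs between quantum coherence and interferometric visibility\\
in biased multipath Mach-Zehnder interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interferometric visibility is the traditional quantifier of the wave aspect of a quanton.
Examples have shown that it can misrepresent quantum coherence when the beam splitters are
biased or when there are more than two paths. In this article we determine exactly how large
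the discrepancy can be when the number of paths is unrestricted. If the output beam splitter
has bias at most $\beta$, the visibility $\V$ and the robustness of coherence $C_R$ obey
$(1-\V)C_R\le 8\beta\V/\pi$, and every pair of values allowed by this inequality can be
approached. Which-path marking can raise the phase-optimized visibility if and only if there
are at least four paths. The optimal bound on the gain is $8/\pi-1$, whatever the bias, and
the threshold from which marking can produce perfect fringes is $\V=\pi/(8-\pi)$. For the
peak visibility, which has been proposed as a replacement for $\V$, we also find the exact
region of attainable coherences for every bias. Its gain under marking is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

According to Bohr's complementarity principle, no single arrangement displays both the wave
and the particle character of a quanton in full \cite{Bohr}. For two paths, the quantitative
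study started by Wootters and Zurek \cite{Wootters} led to the relation
\begin{equation}
\V^2+\mathcal{P}^2\le 1
\end{equation}
between the fringe visibility $\V$ and the path predictability $\mathcal{P}$
\cite{Yasin,Englert}. For $d$ paths, the place of the visibility is now usually taken by a
measure of quantum coherence \cite{Baumgratz,Bera,Bagan}; see Ref.~\cite{Review} for a recent
review. An example is the complete complementarity relation \cite{Basso}
\begin{equation}
C_{re}(\rho)+P_{vn}(\rho)+S_{vn}(\rho)=\log_2 d. \label{eq:ccr}
\end{equation}
Here $S_{vn}$ is the von Neumann entropy, $C_{re}(\rho)=S_{vn}(\rho_{diag})-S_{vn}(\rho)$ is
the relative entropy of coherence, and $P_{vn}(\rho)=\log_2d-S_{vn}(\rho_{diag})$ is a
predictability.

Two kinds of example support this replacement. Mei and Weitz \cite{Mei} observed that
decoherence can increase the contrast of four-path fringes, although the coherence decreases
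\cite{Mishra,Qureshi}. In those examples all the phases are tied to one scanning parameter,
so the true extremes of the pattern need not be reached. Later, Chrysosthemos, Basso and
Maziero \cite{CBM} showed that two paths and no decoherence are enough if the beam splitters
of a Mach-Zehnder interferometer (MZI) are biased. They exhibited settings in which the
visibility stays maximal while the coherence tends to zero, and settings in which the
coherence stays maximal while the visibility tends to zero.

There are several proposals for restoring the link. Biswas, Garc\'ia D\'iaz and Winter
\cite{Biswas} obtained coherence monotones, among them the robustness of coherence $C_R$
\cite{Napoli,Piani}, by optimizing visibility functionals over all measurements. Keeping the
detector fixed, Coles \cite{Coles} and Paul and Qureshi \cite{Paul} compared the maximum of
the pattern with its incoherent level. We call this quantity the peak visibility $\W$. For a
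balanced beam splitter it is equivalent to the coherence fraction of Yao, Li and Sun
\cite{Yao}. These authors showed that $\W\le C_R$, with equality for $d\le3$, and found
numerically that the two are close in low dimensions. In the other direction, the
$4/\pi$-theorem for positive matrices \cite{BenTal} can be read as
$1+C_R\le(4/\pi)(1+\W)$. This covers only the balanced case, and it does not force the
coherence to vanish when the fringes do. To our knowledge, the set of coherences compatible
with a given visibility has not been determined for multipath interferometers, with or
without bias.

In this work we determine that set, taken over all numbers of paths, for both $\V$ and $\W$
and for every bias. We also find the optimal bound on the enhancement of $\V$ by which-path
marking when all the phases are scanned independently. The mathematical tools come from the
theory of Grothendieck's inequality. We use Haagerup's expansion \cite{Haagerup,FLZ}, which
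underlies the upper bound $8/\pi-1$ of Friedland and Lim on the complex symmetric
Grothendieck constant \cite{FL}. We also use Gaussian projectors, which go back to
Grothendieck, and truncated Gaussians, which appear in the lower bounds of Davie and Reeds
(see Refs.~\cite{Pisier,FLZ}) and in the analysis of the maximum cut problem
\cite{Feige,Charikar,Khot,ODonnell}. The exact regions, their dependence on the bias, and
the optimality of the enhancement factor are the contributions of this article.

The article has the following structure. In Sec.~\ref{sec:bounds} we describe the
interferometer, state the results and prove the inequalities. In Sec.~\ref{sec:states} we
construct the states that show their optimality. Section~\ref{sec:conc} contains the
conclusions.

\section{Coherence vs visibility in a biased multipath interferometer}
\label{sec:bounds}

Let $\rho$ be the state of a quanton inside a $d$-path MZI. The first beam splitter and any
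noise serve only to prepare $\rho$, which we leave arbitrary. Each path has its own phase
shifter, and the output beam splitter sends path $j$ to a detector $D$ with amplitude
$t_j\neq0$. By Born's rule,
\begin{equation}
\Pr(D)=\sum_{j,k}t_jt_k^*\,e^{i(\phi_j-\phi_k)}\rho_{jk}.
\end{equation}
The \emph{bias} is $\max_j|t_j|^2/\min_j|t_j|^2$, which equals $1$ for a balanced beam
splitter. If the bias is at most $\beta$, we can choose weights $B_j\propto|t_j|^2$ with
$1\le B_j\le\beta$. Conversely, any such weights are realized by a lossless beam splitter,
because any unit vector is a row of a unitary matrix. Up to a constant factor, $\Pr(D)$ is
then the intensity
\begin{equation}
I(u)=u^\dagger\rho u=\bar I+u^\dagger Au,\qquad |u_j|^2=B_j,
\end{equation}
where $A=\rho-\rho_{diag}$ and $\bar I=\sum_jB_j\rho_{jj}\in[1,\beta]$. The incoherent level
$\bar I$ is the average of $I$ over the phases. Let $\Imax$ and $\Imin$ be the extremes over
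all the phases, so that $\Imin\le\bar I\le\Imax$. The visibility and the peak visibility are
\begin{equation}
\V=\frac{\Imax-\Imin}{\Imax+\Imin},\qquad \W=\frac{\Imax-\bar I}{\bar I}.
\end{equation}
References \cite{Coles,Paul} divide $\W$ by $d-1$.

A correlation matrix is a positive semidefinite matrix with unit diagonal. The robustness of
coherence has the two expressions \cite{Piani,Yao}
\begin{equation}
C_R(\rho)=\min_{\Delta\ge\rho}\Tr\Delta-1=\max_{\Gamma}\Tr A\Gamma, \label{eq:rob}
\end{equation}
where $\Delta$ is diagonal and $\Gamma$ is a correlation matrix. For two paths, $C_R$ is the
$l_1$-norm coherence $2|\rho_{12}|$, and
$\V=\W=2\sqrt{B_1B_2}\,|\rho_{12}|/(B_1\rho_{11}+B_2\rho_{22})$. This formula contains the
examples of Ref.~\cite{CBM}.

We need two facts. First, a point of a disc is the mean of a random point on its boundary
circle. Choosing these points independently for the different paths, and using $A_{jj}=0$,
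we get
\begin{equation}
\Imin-\bar I\le u^\dagger Au\le\Imax-\bar I\quad\text{whenever } |u_j|^2\le B_j
\text{ for all } j. \label{eq:disc}
\end{equation}
Let $\mathcal{U}$ be the convex hull of the matrices $zz^\dagger$ with all $|z_j|=1$. Since
$B_j\ge1$, the same two bounds hold for $\Tr AG$ whenever $G\in\mathcal{U}$.

The second fact is Haagerup's theorem \cite{Haagerup}; see also Secs.~2 and 3 of
Ref.~\cite{FLZ}. Let $(g_j)$ be a centered, circularly symmetric complex Gaussian vector
whose covariance is a correlation matrix $\Gamma$, and put $z_j=g_j/|g_j|$. Then
$G=\E\,zz^\dagger$ has the entries $G_{jk}=H(\Gamma_{jk})$, where
\begin{equation}
H(\gamma)=\gamma\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1-|\gamma|^2\sin^2t}}.
\label{eq:H}
\end{equation}
Moreover, $H$ is a bijection of the closed unit disc, with inverse
$H^{-1}(\zeta)=\frac4\pi\zeta-\sum_{k\ge1}\kappa_k\zeta|\zeta|^{2k}$, where $\kappa_k\ge0$
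and $\sum_k\kappa_k=4/\pi-1$. The set $\mathcal{U}$ is compact, convex, and closed under
complex conjugation and the entrywise product $\circ$. Applying $H^{-1}$ to each entry of
$G$, we can therefore write every correlation matrix as
\begin{equation}
\Gamma=\frac4\pi\,G-\Big(\frac4\pi-1\Big)G',\qquad G,G'\in\mathcal{U}. \label{eq:dec}
\end{equation}

We now consider four questions. The inequalities are proved here, and all the claims of
attainment are proved in Sec.~\ref{sec:states}.

\textbf{(a)} The first question is which coherences are compatible with a given visibility.

\begin{theorem}\label{th:V}
For any number of paths, any state and any bias at most $\beta$,
\begin{equation}
(1-\V)\,C_R\le\frac{8\beta}{\pi}\,\V. \label{eq:main}
\end{equation}
The closure of the set of attainable pairs $(\V,C_R)$ consists of all the points of
$[0,1]\times[0,\infty)$ that satisfy this inequality.
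\end{theorem}

\begin{proof}[Proof of the inequality]
Apply Eq.~(\ref{eq:dec}) to an optimal $\Gamma$ in Eq.~(\ref{eq:rob}). By
Eq.~(\ref{eq:disc}),
\[
C_R\le\frac4\pi(\Imax-\bar I)+\Big(\frac4\pi-1\Big)(\bar I-\Imin)\le\frac4\pi(\Imax-\Imin).
\]
Finally, $(1-\V)(\Imax-\Imin)=2\V\Imin\le2\beta\V$.
\end{proof}

Thus the two failures found in Ref.~\cite{CBM} are of different natures. Perfect fringes with
almost no coherence occur even for $\beta=1$, once enough paths are available. A fixed amount
of coherence with arbitrarily faint fringes requires a diverging bias, however many paths are
used.

No such statement holds for the $l_1$-norm coherence. Let $S$ be a symmetric conference
matrix, so that $S_{jj}=0$, $S_{jk}=\pm1$ for $j\ne k$, and $S^2=(d-1)\id$. Such matrices
exist for arbitrarily large $d$. For $0<\epsilon\le1$, the state
$(\id+\epsilon S/\sqrt{d-1})/d$ has $\V\le\epsilon$ in a balanced MZI, while
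$C_{l_1}=\epsilon\sqrt{d-1}$.

\textbf{(b)} The second question is how much the visibility can grow when coherence is lost.
A which-path marker that ends in the state $|m_j\rangle$ for path $j$ replaces $\rho_{jk}$ by
$\rho_{jk}\Gamma_{kj}$, where $\Gamma_{kj}=\langle m_k|m_j\rangle$. Every correlation matrix
arises in this way. The marker is not read out, and the beam splitter is unchanged. Primes
on $I$, $\V$ and $\W$ denote values after marking.

\begin{theorem}\label{th:mark}
For any state, marker and output beam splitter,
\begin{equation}
\V'\le\Big(\frac8\pi-1\Big)\V\approx1.546\,\V. \label{eq:gain}
\end{equation}
If $d\le3$, then $\V'\le\V$. If $d\ge4$, every output beam splitter admits a state and a
marker with $\V<\V'=1$. Given $\epsilon>0$, for all large enough $d$ these can be chosen with
$\V\le\pi/(8-\pi)+\epsilon$. Hence the constant in Eq.~(\ref{eq:gain}) is optimal for every
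bias.
\end{theorem}

\begin{proof}[Proof of the inequalities]
We have $I'(u)=\Tr[\rho(\Gamma\circ uu^\dagger)]$. If $\Gamma\in\mathcal{U}$, this is an
average of values of $I$, so it lies in $[\Imin,\Imax]$ and $\V'\le\V$. The rank $\ell$ of an
extreme correlation matrix satisfies $\ell^2\le d$ \cite{LiTam}. For $d\le3$, every
correlation matrix therefore belongs to $\mathcal{U}$.

In general, Eq.~(\ref{eq:dec}) gives $I_-\le I'(u)\le I_+$, where
\[
I_\pm=\frac{\Imax+\Imin}{2}\pm\Big(\frac8\pi-1\Big)\frac{\Imax-\Imin}{2}.
\]
If $I_-\ge0$, then $\V'\le(I_+-I_-)/(I_++I_-)=(8/\pi-1)\V$. If $I_-<0$, then
$(8/\pi-1)\V>1\ge\V'$.
\end{proof}

It is known that, from $d=4$ on, some dephasing channels are not mixtures of phase shifts
\cite{Buscemi}. Theorem~\ref{th:mark} shows that these channels produce an effect of the
Mei-Weitz type which survives the optimization of all the phases.

\textbf{(c)} The third question is whether the peak visibility does better. From now on, $g$
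without an index is a standard complex Gaussian variable, so that
$\Pr(|g|>t)=e^{-t^2}$. For $T\ge0$ put $f_T(g)=g/\max\{T,|g|\}$. For $T>0$, integration gives
\begin{equation}
a(T):=\E[g^*f_T(g)]=\frac{1-e^{-T^2}}{T}+\int_T^\infty e^{-t^2}dt,\qquad
b(T):=\E|f_T(g)|^2=\frac{1-e^{-T^2}}{T^2},
\end{equation}
and $a(0)=\sqrt\pi/2$, $b(0)=1$. We have $a'=e^{-T^2}-b<0$ and $b'=2a'/T$, and $a$ decreases
to $0$. So we can define a continuous function $r$ on $[0,\pi/4]$ by $r(0)=0$ and
\begin{equation}
r(x)=b(T)-a(T)^2\quad\text{at}\quad x=a(T)^2.
\end{equation}
Its derivative is
\begin{equation}
r'(x)=\frac{1}{Ta(T)}-1. \label{eq:rprime}
\end{equation}
The function $Ta(T)=\E[\,|g|\min\{|g|,T\}]$ increases strictly from $0$ to $1$. Hence $r$ is
strictly convex, and $r'$ increases from $0$ to $\infty$ on $(0,\pi/4)$. For $c\ge0$ define
\begin{equation}
F_c(x)=cx-r(x),\qquad
w_\beta(c)=\max_{0\le x\le\pi/4}\min\{F_c(x),F_c(x/\beta)\}.
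\end{equation}
The function $w_\beta$ is continuous and nondecreasing.

\begin{theorem}\label{th:W}
For any number of paths, any state and any bias at most $\beta$,
\begin{equation}
w_\beta(C_R)\le\W\le\beta\,C_R. \label{eq:peak}
\end{equation}
The closure of the set of attainable pairs $(\W,C_R)$ consists of all the points with
$C_R\ge0$ that satisfy these inequalities.
\end{theorem}

\begin{proof}[Proof of the inequalities]
If $|u_j|^2=B_j$, then $uu^\dagger/\beta$ becomes a correlation matrix after the addition of
a nonnegative diagonal matrix. Hence $u^\dagger Au\le\beta C_R$, and the upper bound follows
from $\bar I\ge1$.

For the lower bound, let $c=C_R=\Tr A\Gamma$, and let $(g_j)$ be a Gaussian vector as above,
with covariance $\Gamma$. Fix $0<x\le\pi/4$, define $T_j$ by $a(T_j)^2=x/B_j$, and put
\[
u_j=\sqrt{B_j}\,f_{T_j}(g_j),\qquad e_j=u_j-\sqrt x\,g_j.
\]
Then $|u_j|^2\le B_j$, $\E[e_jg_j^*]=0$ and $\E|e_j|^2=B_j\,r(x/B_j)$. The variable
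$g_k-\Gamma_{kj}g_j$ has mean zero and is independent of $g_j$, so $\E[e_jg_k^*]=0$ for all
$j,k$. Using Eq.~(\ref{eq:disc}) and then $A\ge-\rho_{diag}$, we find
\[
\Imax-\bar I\ge\E\,u^\dagger Au=cx+\E\,e^\dagger Ae
\ge cx-\sum_j\rho_{jj}B_j\,r(x/B_j)=\sum_j\rho_{jj}B_j\,F_c(x/B_j).
\]
By concavity, $F_c(x/B_j)\ge\min\{F_c(x),F_c(x/\beta)\}$. Divide by $\bar I$ and maximize
over $x$. The value $x=0$ only gives $\W\ge0$.
\end{proof}

For $\beta=1$ the maximum is at $r'(x)=c$, and the lower boundary is the curve
\begin{equation}
\W=\frac1T\int_T^\infty e^{-t^2}dt,\qquad
\frac{C_R}{1+C_R}=e^{-T^2}-T\int_T^\infty e^{-t^2}dt,\qquad T>0. \label{eq:curve}
\end{equation}
As $T\to0$ we recover the ratio $\pi/4$ of Ref.~\cite{BenTal}. As $T\to\infty$ we get
$C_R\sim\W\ln(1/\W)$, a logarithmic loss of the kind known for maximum cuts
\cite{Charikar,Khot}. So the closeness of $\W$ and $C_R$ seen numerically in
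Ref.~\cite{Yao} does not persist in high dimensions, where their ratio can be arbitrarily
small.

This curve also governs marking, for any bias. Put $B=\diag(B_j)$. The visibilities of
$\rho$, before or after marking, equal those of the state
$\rho_B=B^{1/2}\rho B^{1/2}/\bar I$ in a balanced MZI. (A reduction of this kind is used in
Ref.~\cite{Coles}.) By Eq.~(\ref{eq:rob}), the maximum of $\W'$ over all markers is
$C_R(\rho_B)$, and $\rho_B$ can be any state. Therefore $w_1(\W')\le\W$, and this bound is
tight. The gain $\W'/\W$ can thus be as large as $(1+o(1))\ln(1/\W)$ as $\W\to0$, whereas
$\V'/\V$ never exceeds $8/\pi-1$.

\textbf{(d)} The last question concerns the coherence that enters Eq.~(\ref{eq:ccr}).

\begin{theorem}\label{th:ent}
For any number of paths, any state and any bias at most $\beta$,
\begin{equation}
C_{re}\le\log_2\Big(1+\frac{4\beta}{\pi}\W\Big)
\le\log_2\Big(1+\frac{8\beta}{\pi}\frac{\V}{1-\V}\Big). \label{eq:ent}
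\end{equation}
For $\beta=1$, the constant $4/\pi$ in the first inequality cannot be lowered.
\end{theorem}

\begin{proof}[Proof of the inequalities]
Discard the empty paths, and put $\Gamma_{jk}=\rho_{jk}/\sqrt{\rho_{jj}\rho_{kk}}$ and
$\chi=\Tr A\Gamma=\sum_{j\ne k}|\rho_{jk}|^2/\sqrt{\rho_{jj}\rho_{kk}}$. The relative entropy
is at most the sandwiched R\'enyi divergence of order two \cite{Muller}, so
\[
C_{re}\le\log_2\Tr\big[(\rho_{diag}^{-1/4}\rho\,\rho_{diag}^{-1/4})^2\big]=\log_2(1+\chi).
\]
The integral in Eq.~(\ref{eq:H}) is at least $\pi/4$. Hence the matrix $G\in\mathcal{U}$ with
entries $H(\Gamma_{jk})$ gives $\pi\chi/4\le\Tr AG\le\W\bar I\le\beta\W$. The second
inequality follows from $\W\le(\Imax-\Imin)/\Imin=2\V/(1-\V)$.
\end{proof}

By Eq.~(\ref{eq:ccr}), the path information $P_{vn}+S_{vn}$ falls short of its maximum
$\log_2d$ by at most the right-hand side of Eq.~(\ref{eq:ent}), which does not depend on $d$.

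\section{Reaching the bounds in the biased multipath interferometer}
\label{sec:states}

In this section we complete the proofs of the four theorems. We write $J_m$ for the
$m\times m$ matrix of ones.

Two setups with weights in $[1,\beta]$ can be placed side by side, with the state
$p\rho_1\oplus(1-p)\rho_2$. Then $\Imax$, $\Imin$ and $\bar I$ are affine in $p$. So is
$C_R$, by the first expression in Eq.~(\ref{eq:rob}). Hence $\V$ and $\W$ vary continuously
between their values for the two setups. To fill the regions of Theorems \ref{th:V} and
\ref{th:W}, it is thus enough to approach the smallest and the largest allowed visibility for
each coherence $c>0$. The points with $c=0$ follow by taking the closure.

The constructions use a finite version of the Gaussian projector.

\begin{lemma}\label{lem:frame}
For every $\eta>0$ there are unit vectors $v_1,\dots,v_N\in\mathbb{C}^n$, with $N/n$ as large
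as desired, such that $\frac nN\sum_j|v_j\rangle\langle v_j|=\id$ and
\begin{equation}
\Big|\frac1N\sum_j\psi\big(\xi_j(y)\big)-\E\,\psi(|g|)\Big|\le L\eta,\qquad
\xi_j(y):=\sqrt n\,|\langle y|v_j\rangle|, \label{eq:frame}
\end{equation}
for every unit vector $y$ and every $L$-Lipschitz function $\psi:[0,\infty)\to\mathbb{R}$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\mathbb{C}^n$. Then $v=Z/\|Z\|$ is uniform on the
sphere and independent of $\|Z\|$, and $\E(\sqrt n-\|Z\|)^2\le\E(n-\|Z\|^2)^2/n=1$. Hence
\[
\E\,\big|\sqrt n\,|\langle y|v\rangle|-|\langle y|Z\rangle|\big|
=\E|\langle y|v\rangle|\;\E\big|\sqrt n-\|Z\|\big|\le n^{-1/2}.
\]
Fix $n\ge4/\eta^2$. Partition the sphere into small cells, pick a point in each, and
approximate the measures of the cells by rational numbers. This gives a finite list of unit
vectors, with repetitions, that reproduces the spherical average of every $1$-Lipschitz
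function to within $\eta/(2\sqrt n)$. The map $v\mapsto\psi(\sqrt n|\langle y|v\rangle|)$ is
$L\sqrt n$-Lipschitz, so Eq.~(\ref{eq:frame}) holds for this list.

Now replace the list by its images under the $n^2$ Weyl (shift and clock) unitaries. This
preserves Eq.~(\ref{eq:frame}), which is uniform in $y$. It also gives the resolution of the
identity, since the Weyl average of any pure state is $\id/n$. Repeating the whole list
increases $N/n$.
\end{proof}

The matrix $\Pi_{jk}=\frac nN\langle v_j|v_k\rangle$ is a projector of rank $n$ with constant
diagonal $n/N$. For $\zeta\in\mathbb{C}^N$,
\begin{equation}
\sqrt{\frac{\zeta^\dagger\Pi\zeta}{N}}=\frac{\sqrt n}{N}\Big\|\sum_j\zeta_jv_j\Big\|
\le\max_y\frac1N\sum_j|\zeta_j|\,\xi_j(y). \label{eq:Pi}
\end{equation}
Since $\E|g|=\sqrt\pi/2$, it follows that
\begin{equation}
0\le z^\dagger\Pi z\le\theta N\quad\text{if all }|z_j|=1,\qquad
\theta:=\Big(\frac{\sqrt\pi}{2}+\eta\Big)^2. \label{eq:theta}
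\end{equation}
We take $\eta$ small enough that $\theta<1$. Also, if a state has constant diagonal and is
proportional to a projector of rank $\ell$ in dimension $d$, then
\begin{equation}
C_R=d/\ell-1. \label{eq:flat}
\end{equation}
To see this, use $\Delta=\id/\ell$ and $\Gamma=d\rho$ in Eq.~(\ref{eq:rob}).

\textbf{(a)} For Theorem~\ref{th:V}, fix $c>0$, let $\epsilon=c/(N/n-1)<1$, and take
\[
\rho=\epsilon\,\Pi/n\oplus(1-\epsilon).
\]
Give weight $1$ to the first $N$ paths and weight $\beta$ to the last one. Then $C_R=c$. By
Eq.~(\ref{eq:theta}), $\Imin\ge(1-\epsilon)\beta$ and
$\Imax-\Imin\le\epsilon\theta N/n=\theta(c+\epsilon)$. Therefore
\[
\frac{\V}{1-\V}=\frac{\Imax-\Imin}{2\Imin}\le\frac{\theta(c+\epsilon)}{2\beta(1-\epsilon)}
\longrightarrow\frac{\pi c}{8\beta}
\]
as $\eta\to0$ and $N/n\to\infty$. So equality in Eq.~(\ref{eq:main}) is approached.

For the other end, consider the states $J_m/m$ and $(\id-J_m/m)/(m-1)$ with all the weights
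equal to $1$. Both have $\Imin=0$. By Eq.~(\ref{eq:flat}), their coherences are $m-1$ and
$1/(m-1)$. For large $m$, a suitable direct sum has $C_R=c$ and $\V=1$. This completes the
proof of Theorem~\ref{th:V}.

\textbf{(b)} For Theorem~\ref{th:mark} we may assume that the beam splitter is balanced,
because $\rho_B$ can be any state. Extra paths can be left empty. Take
\[
\rho=\frac{\id-\Pi}{N-n},\qquad |m_j\rangle=|v_j\rangle.
\]
The marker has $\Gamma=(N/n)\Pi$, so $I'(1,\dots,1)=\Tr\rho\Gamma=0$ and $\V'=1$. Before
marking, Eq.~(\ref{eq:theta}) gives $(1-\theta)N\le(N-n)I\le N$. Hence
\[
\V\le\frac{\theta}{2-\theta}\longrightarrow\frac{\pi}{8-\pi}\approx0.647
\quad\text{as }\eta\to0.
\]

For $d=4$, use the same formulas with $n=2$, $N=4$, and qubit states $v_j$ whose Bloch
vectors form a regular tetrahedron. They satisfy the resolution of the identity, so again
$\V'=1$. Before marking, $I(z)=0$ would require $z$ to lie in the range of $\Pi$, that is,
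$z_j=\langle v_j|y\rangle$ for some $y\neq0$. The unit Bloch vector of $y$ would then have
the same inner product with all four vertices, which is impossible. So $\Imin>0$ and $\V<1$.
This completes the proof of Theorem~\ref{th:mark}.

\textbf{(c)} For the upper boundary in Theorem~\ref{th:W}, take
$\rho=\epsilon J_m/m\oplus(1-\epsilon)$ with $\epsilon=c/(m-1)$. Give weight $\beta$ to the
first $m$ paths and weight $1$ to the last one. Then $C_R=c$, $\Imax-\bar I=\beta c$, and
$\bar I\to1$ as $m\to\infty$.

The lower boundary needs two classes of paths, $i=1,2$, with weights $B_1=1$ and
$B_2=\beta$. Fix $c>0$. Let $x\in(0,\pi/4)$ be a number, to be chosen at the end, such that
\begin{equation}
r'(x/\beta)\le c\le r'(x). \label{eq:adm}
\end{equation}
Put $x_i=x/B_i$, and define $T_i$ by $a(T_i)^2=x_i$. By Eq.~(\ref{eq:rprime}),
\[
\lambda_i:=1+r'(x_i)=\frac1{T_ia(T_i)}\ge1.
\]
Condition (\ref{eq:adm}) provides probabilities $q_1,q_2$ with $\sum_iq_ir'(x_i)=c$. The
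vector $\delta$ with entries $\delta_i=q_i\lambda_i$ then satisfies
$\delta_1+\delta_2=1+c$.

Let $Q=J_M/M$, which is a projector. On $\mathbb{C}^2\otimes\mathbb{C}^N\otimes\mathbb{C}^M$
define
\begin{equation}
X=\frac1{NM}\Big[\diag(q)\otimes\id\otimes(\id-Q)
+\frac{\delta\delta^T}{1+c}\otimes\Pi\otimes Q\Big]\ge0,\qquad \rho=\frac{X}{\Tr X}.
\end{equation}
The path $(i,j,k)$ has weight $B_i$. As $M\to\infty$, with everything else fixed,
$\Tr X\to1$ and $\bar I\to\sum_iq_iB_i$.

We first compute the coherence. Since $q_i\le\delta_i$ and, by the Cauchy-Schwarz inequality,
$\delta\delta^T\le(1+c)\diag(\delta)$, we have
$X\le\diag(\delta)\otimes\id\otimes\id/(NM)$. This diagonal matrix has trace $1+c$. The
correlation matrix $\Gamma=J_2\otimes(N/n)\Pi\otimes J_M$ gives $\Tr X\Gamma=1+c$. By
Eq.~(\ref{eq:rob}), $1+C_R=(1+c)/\Tr X$, so $C_R\to c$.

We next bound the intensity. Let $|u_{ijk}|^2=B_i$, and put
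\[
\bar u_{ij}=\frac1M\sum_ku_{ijk},\qquad \zeta_j=\sum_i\delta_i\bar u_{ij},\qquad
\tau=\sqrt{\zeta^\dagger\Pi\zeta/N}.
\]
Then $|\bar u_{ij}|^2\le B_i$, and the number $s=\tau/(1+c)$ lies in $[0,\sqrt\beta]$. Direct
substitution gives
\[
u^\dagger Xu-\sum_iq_iB_i
=\frac{\tau^2}{1+c}-\frac1N\sum_{i,j}q_i|\bar u_{ij}|^2
=2s\tau-(1+c)s^2-\frac1N\sum_{i,j}q_i|\bar u_{ij}|^2.
\]
By Eq.~(\ref{eq:Pi}), there is a unit vector $y$ for which this is at most
\[
\sum_i\frac{q_i}{N}\sum_j\psi_{i,s}\big(\xi_j(y)\big)-(1+c)s^2,\qquad
\psi_{i,s}(\xi):=\max_{0\le t\le\sqrt{B_i}}(2s\lambda_i\xi t-t^2).
\]
The function $\psi_{i,s}$ is $2\beta\lambda_i$-Lipschitz. Lemma~\ref{lem:frame} therefore
yields
\begin{equation}
u^\dagger Xu-\sum_iq_iB_i\le\Phi(s)+2\beta(1+c)\eta,\qquad
\Phi(s):=\sum_iq_i\,\E\,\psi_{i,s}(|g|)-(1+c)s^2. \label{eq:Phi}
\end{equation}

For $s>0$, the maximum in $\psi_{i,s}$ is attained at $t=\sqrt{B_i}\min\{\xi/T_i(s),1\}$,
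where $T_i(s)=\sqrt{B_i}/(s\lambda_i)$. Differentiating under the expectation,
\[
\Phi'(s)=2s\Big[\sum_iq_i\lambda_i^2\,T_i(s)\,a\big(T_i(s)\big)-(1+c)\Big].
\]
The bracket decreases with $s$, because $Ta(T)$ increases with $T$. It vanishes at
$s=\sqrt x$, where $T_i(s)=T_i$. So $\Phi$ is largest at that point. There,
\[
\E\,\psi_{i,\sqrt x}(|g|)=2\lambda_i\sqrt{xB_i}\,a(T_i)-B_ib(T_i)=2x\lambda_i-x-B_ir(x_i),
\]
and hence
\[
\Phi(\sqrt x)=cx-\sum_iq_iB_ir(x_i)=\sum_iq_iB_iF_c(x_i).
\]
Letting $M\to\infty$ and then $\eta\to0$ in Eq.~(\ref{eq:Phi}), we obtain setups with
$C_R\to c$ and
\begin{equation}
\limsup\W\le\frac{q_1F_c(x)+q_2\beta F_c(x/\beta)}{q_1+q_2\beta}. \label{eq:mean}
\end{equation}

It remains to choose $x$. Let $x_*$ be the maximizer of $F_c$, so that $r'(x_*)=c$. Condition
(\ref{eq:adm}) says that $x/\beta\le x_*\le x$. If $\beta=1$, take $x=x_*$, and the
right-hand side of Eq.~(\ref{eq:mean}) is $w_1(c)$. If $\beta>1$, then
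$F_c(x_*)>F_c(x_*/\beta)$, and there are two possibilities.

Suppose first that $F_c(x)=F_c(x/\beta)$ for some $x\in(x_*,\pi/4)$. Strict concavity gives
$x/\beta<x_*$, so Eq.~(\ref{eq:adm}) holds. The right-hand side of Eq.~(\ref{eq:mean}) is the
common value, which is at most $w_\beta(c)$.

Otherwise, $F_c(x)>F_c(x/\beta)$ on all of $[x_*,\pi/4)$. As $F_c$ decreases beyond $x_*$,
this forces $x/\beta<x_*$, so Eq.~(\ref{eq:adm}) holds throughout that interval. Let
$x\to\pi/4$. Then $r'(x)\to\infty$, and $q_1r'(x)\le c$ gives $q_1\to0$. The right-hand side
of Eq.~(\ref{eq:mean}) tends to
\[
F_c\Big(\frac{\pi}{4\beta}\Big)
=\min\Big\{F_c\Big(\frac\pi4\Big),F_c\Big(\frac{\pi}{4\beta}\Big)\Big\}\le w_\beta(c).
\]

In every case, the lower bound in Eq.~(\ref{eq:peak}) and the continuity of $w_\beta$ show
that the point $(w_\beta(c),c)$ is approached. This completes the proof of
Theorem~\ref{th:W}.

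\textbf{(d)} For Theorem~\ref{th:ent}, take $\rho=\Pi/n$ in a balanced MZI. Then
$2^{C_{re}}=N/n$, while $1+\W\le\theta N/n$ by Eq.~(\ref{eq:theta}). So
$(2^{C_{re}}-1)/\W\ge(N/n-1)/(\theta N/n-1)$, which tends to $4/\pi$ as $N/n\to\infty$ and
$\eta\to0$.

\section{Conclusions}
\label{sec:conc}

Earlier work showed by example that the visibility of a biased or multipath interferometer
need not follow the coherence inside it. We have determined the exact extent of this failure
over all numbers of paths. The visibility gives no positive lower bound on the robustness of
coherence, but it gives an optimal upper bound that depends only on the bias. Which-path
marking can increase the phase-optimized visibility from four paths on, and the optimal bound
on the gain is $8/\pi-1$. The peak visibility bounds the coherence from both sides, with the
exact limits of Eq.~(\ref{eq:peak}), but marking can increase it by an unbounded factor.

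The inequalities hold for every $d$, whereas our constructions reach the boundaries only as
$d\to\infty$. We have not determined the regions at a fixed $d\ge4$, the exact region for
$C_{re}$, or the smallest $\V$ from which marking can reach a prescribed $\V'<1$. The
four-path enhancement needs only a mixed path state and a qubit marker, so it is the natural
first target for an experiment.

\begin{thebibliography}{99}
\bibitem{Bohr} N. Bohr, Nature \textbf{121}, 580 (1928).
\bibitem{Wootters} W. K. Wootters and W. H. Zurek, Phys. Rev. D \textbf{19}, 473 (1979).
\bibitem{Yasin} D. M. Greenberger and A. Yasin, Phys. Lett. A \textbf{128}, 391 (1988).
\bibitem{Englert} B.-G. Englert, Phys. Rev. Lett. \textbf{77}, 2154 (1996).
\bibitem{Baumgratz} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett.
\textbf{113}, 140401 (2014).
\bibitem{Bera} M. N. Bera, T. Qureshi, M. A. Siddiqui, and A. K. Pati, Phys. Rev. A
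\textbf{92}, 012118 (2015).
\bibitem{Bagan} E. Bagan, J. A. Bergou, S. S. Cottrell, and M. Hillery, Phys. Rev. Lett.
\textbf{116}, 160406 (2016).
\bibitem{Review} D. S. Starke, J. Maziero, M. L. W. Basso, and T. Qureshi, Bohr's
complementarity, arXiv:2605.26375.
\bibitem{Basso} M. L. W. Basso and J. Maziero, J. Phys. A \textbf{53}, 465301 (2020).
\bibitem{Mei} M. Mei and M. Weitz, Phys. Rev. Lett. \textbf{86}, 559 (2001).
\bibitem{Mishra} S. Mishra, A. Venugopalan, and T. Qureshi, Decoherence and visibility
enhancement in multi-path interference, arXiv:1907.04996.
\bibitem{Qureshi} T. Qureshi, Quanta \textbf{8}, 24 (2019).
\bibitem{CBM} D. S. S. Chrysosthemos, M. L. W. Basso, and J. Maziero, Quantum coherence
versus interferometric visibility in a biased Mach-Zehnder interferometer, arXiv:2203.17062.
\bibitem{Biswas} T. Biswas, M. Garc\'ia D\'iaz, and A. Winter, Interferometric visibility and
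coherence, arXiv:1701.05051.
\bibitem{Napoli} C. Napoli, T. R. Bromley, M. Cianciaruso, M. Piani, N. Johnston, and
G. Adesso, Phys. Rev. Lett. \textbf{116}, 150502 (2016).
\bibitem{Piani} M. Piani, M. Cianciaruso, T. R. Bromley, C. Napoli, N. Johnston, and
G. Adesso, Phys. Rev. A \textbf{93}, 042107 (2016).
\bibitem{Coles} P. J. Coles, Entropic framework for wave-particle duality in multipath
interferometers, arXiv:1512.09081.
\bibitem{Paul} T. Paul and T. Qureshi, Measuring quantum coherence in multi-slit
interference, arXiv:1701.09091.
\bibitem{Yao} Y. Yao, D. Li, and C. P. Sun, Quantum coherence fraction, arXiv:1906.09789.
\bibitem{BenTal} A. Ben-Tal, A. Nemirovski, and C. Roos, Math. Oper. Res. \textbf{28}, 497
(2003).
\bibitem{Haagerup} U. Haagerup, Israel J. Math. \textbf{60}, 199 (1987).
\bibitem{FLZ} S. Friedland, L.-H. Lim, and J. Zhang, An elementary and unified proof of
Grothendieck's inequality, arXiv:1711.10595.
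\bibitem{FL} S. Friedland and L.-H. Lim, Symmetric Grothendieck inequality, arXiv:2003.07345.
\bibitem{Pisier} G. Pisier, Bull. Amer. Math. Soc. \textbf{49}, 237 (2012).
\bibitem{Feige} U. Feige and M. Langberg, J. Algorithms \textbf{60}, 1 (2006).
\bibitem{Charikar} M. Charikar and A. Wirth, in \emph{Proc. 45th IEEE FOCS} (2004), p. 54.
\bibitem{Khot} S. Khot and R. O'Donnell, Theory Comput. \textbf{5}, 83 (2009).
\bibitem{ODonnell} R. O'Donnell and Y. Wu, in \emph{Proc. 40th ACM STOC} (2008), p. 335.
\bibitem{LiTam} C.-K. Li and B.-S. Tam, SIAM J. Matrix Anal. Appl. \textbf{15}, 903 (1994).
\bibitem{Buscemi} F. Buscemi, G. Chiribella, and G. M. D'Ariano, Phys. Rev. Lett.
\textbf{95}, 090501 (2005).
\bibitem{Muller} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel,
J. Math. Phys. \textbf{54}, 122203 (2013).
\end{thebibliography}

\end{document}
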